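\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Qb}{\overline{\Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\MT}{MT}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Polynomial bounds on torsion]
{Polynomial bounds on torsion of abelian varieties whose Hodge groups are not semisimple}
\author{Claude}
\date{Autonomous unpublished manuscript}

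\begin{document}
\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $d$ over a number field $F$ of degree $m$, and assume that the Hodge group of $A$ is not semisimple. We prove that if $A(F)$ contains a subgroup of order $n^d$ killed by $n$, then
$$n\le c(d,\epsilon)\,m^{d+\epsilon}$$
for every $\epsilon>0$ (Theorem \ref{poly}). The constant does not depend on the height of $A$, on its endomorphism ring, or on a polarization. The exponent $d+\epsilon$ can be replaced by $1+\epsilon$ if $n$ is squarefree, or if the subgroup is isotropic for a polarization of degree prime to $n$. No exponent below $1$ is possible. When the center of the endomorphism algebra is large, the theorem also applies to smaller subgroups.

Silverberg and Zarhin \cite{SZ} proved that such an $A$ never has purely multiplicative reduction. Counting points over residue fields, they deduced bounds for $n$ which are exponential in $m$ (Corollaries 5.5, 5.7 and 5.8 of \cite{SZ}). The bounds for torsion under potential good reduction in \cite{Si3} and \cite{CX} are also exponential. As far as we know, in dimension greater than one, uniform bounds of this kind which are polynomial in $m$ were available only for varieties of CM-type (\cite{Si1}, \cite{GR}). Our argument adapts the CM argument: class field theory is applied to the determinant of the Tate module over the center of the endomorphism algebra. Determinants of subquotients were used for a related purpose in \cite{LV}.

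In \S\ref{local} we treat subgroups too small for that method, and some varieties whose Hodge groups are semisimple. Suppose a number field acts on $A$ and one of its embeddings does not occur in the tangent space. This happens, for instance, for the Jacobian of $y^p=f(x)$ when $\deg f<p$. We show that the primes dividing $\#A(F)_{\rm tors}$ are then $O(m)$, that there are $O(\sqrt m)$ of them, and that the whole torsion subgroup has order $\exp O(\sqrt m\log 2m)$ (Theorems \ref{rank} and \ref{definite}). We also show that $(\Z/\ell\Z)^d\subseteq A(F)$ forces $\ell=O(m)$, for $\ell$ prime, whenever the reflex field of $A$ is not $\Q$ (Theorem \ref{reflex}). Here we use ramification above $\ell$, as was done for elliptic curves with supersingular reduction in \cite{LR}.

These results fall short of the main open problems behind \cite{SZ}. They give no bound for subgroups of order $n^d$ when $A$ has purely multiplicative reduction. Uniform boundedness of torsion is known for elliptic curves \cite{Me} and over function fields of characteristic zero \cite{LY}, but we do not prove it over number fields. Nor do we settle the cases of the Mumford--Tate conjecture which remain open in the presence of bad reduction (see \cite{GH}).

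\section{Notation and lemmas}

Fields of definition are subfields of the algebraic closure $\Qb$ of $\Q$ in $\C$. Throughout, $A$ is an abelian variety of dimension $d\ge1$ over a number field $F$ of degree $m$, and $G_F=\Gal(\Qb/F)$. We write $A_n$ for the $n$-torsion, $T_\ell\subset V_\ell$ for the integral and rational Tate modules, $\chi_\ell$ for the $\ell$-adic cyclotomic character, and $\End^0(A)$ for the endomorphism algebra over $\Qb$. The valuation $\ord$ on $\Qb_\ell$ satisfies $\ord(\ell)=1$, and $x\equiv y \pmod{\ell^b}$ means $\ord(x-y)\ge b$.

Let $K=\prod K_i$ be a product of number fields, embedded in $\End^0(A)$ with $1\mapsto1$. Let $h_i$ be the dimension over $K_i$ of the corresponding summand of $H_1(A(\C),\Q)$. For $\sigma:K_i\to\Qb$, let $n_\sigma$ be the multiplicity of $\sigma$ in $\Lie(A)\otimes_F\Qb$. The Hodge decomposition gives $n_\sigma+n_{\bar\sigma}=h_i$.

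\begin{defn}
Put
$$r(A,K)=\sum_i[K_i:\Q]\min_{\sigma:K_i\to\Qb}n_\sigma .$$
Call $K_i$ {\em unbalanced} if $n_\sigma\ne n_{\bar\sigma}$ for some embedding $\sigma$ of $K_i$. Let $2s(A)$ be the sum of the degrees of the unbalanced factors of the center of $\End^0(A)$.
\end{defn}

The unbalanced factors of the center are CM-fields, so $s(A)$ is an integer between $0$ and $d$. Theorem 3.1 of \cite{SZ} says that {\em the Hodge group of $A$ is semisimple if and only if $s(A)=0$}.

Let $\MT(A)$ be the Mumford--Tate group, acting on $H_1(A(\C),\Q)$. We say that $F$ is {\em large for $A$} if it contains the twelfth roots of unity and $A_{12}\subseteq A(F)$. This can be arranged by an extension of degree at most
$$c_0=4\cdot12^{4d^2}.$$

\begin{lem}\label{large}
If $F$ is large for $A$, then:
\begin{enumerate}
\item[(i)] all endomorphisms and polarizations of $A$ are defined over $F$;
\item[(ii)] $A$ is semistable at every finite place;
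\item[(iii)] $G_F$ acts on $V_\ell$ through $\MT(A)(\Q_\ell)$, for every $\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
For endomorphisms see \cite{Si2}. Polarizations follow by comparison with one defined over $F$. Part (ii) is Raynaud's criterion \cite[IX, 4.7]{SGA}. By \cite{De}, Hodge classes on powers of $A$ are absolute Hodge, and in each degree $G_F$ acts on the space of these classes through a finite group. It preserves the lattice of integral classes and acts trivially on this lattice modulo $3$. By Minkowski's lemma it acts trivially, which gives (iii).
\end{proof}

The next lemma is standard. We write $\varphi$ for Euler's function.

\begin{lem}\label{formal}
Let $M$ be a finite extension of $\Q_\ell$ with ramification index $e$. If a commutative formal group over $\OO_M$ has a point of order $\ell^j$ with coordinates in the maximal ideal of $\OO_M$, then $\varphi(\ell^j)\le e$.
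\end{lem}

\begin{proof}
Let $v$ be the normalized valuation of $M$, and let $v(x)$ be the least valuation of a coordinate of the point $x$. Multiplication by $\ell$ is the sum of $\ell x$, of $\ell$ times terms of degree at least $2$, and of terms of degree at least $\ell$. If $x\neq0$ and $(\ell-1)v(x)>e$, then $v([\ell]x)=v(x)+e$, and by iteration $x$ has infinite order. So a non-zero torsion point satisfies $(\ell-1)v(x)\le e$, and hence $v([\ell]x)\ge\ell v(x)$. If $x$ has order $\ell^j>1$, it follows that $\ell^{j-1}\le v([\ell^{j-1}]x)\le e/(\ell-1)$.
\end{proof}

Suppose $F$ is large for $A$. An embedding $\iota:\Qb\to\Qb_\ell$ determines a place $v$ of $F$ and an inertia subgroup of $G_F$. The formal group of the N\'eron model at $v$ has finite height. Let $V^0_\iota\subseteq V_\ell$ be its rational Tate module. This subspace is compatible with isogenies and endomorphisms, and the $\ell$-power torsion of the formal group is $V^0_\iota/(V^0_\iota\cap T_\ell)$. By the Hodge--Tate decomposition (\cite{Ta}, \cite{Fo}), $V_\ell\otimes\C_\ell$ has weights $0$ and $1$, and its part of weight $1$ is
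\begin{equation}\label{HT}
\Lie(A)\otimes_{F,\iota}\C_\ell(1)\subseteq V^0_\iota\otimes\C_\ell .
\end{equation}
This identification is functorial in $A$.

\begin{lem}\label{etale}
Suppose $F$ is large for $A$, and $K=\prod K_i$ is as above.
\begin{enumerate}
\item[(i)] Let $\lambda$ be a prime of $K_i$ above $\ell$, and let $V_\lambda$ be the corresponding summand of $V_\ell$. For a suitable $\iota$,
$$\dim_{\Q_\ell}V_\lambda/(V_\lambda\cap V^0_\iota)\le[K_{i,\lambda}:\Q_\ell]\min_{\sigma:K_i\to\Qb}n_\sigma .$$
\item[(ii)] The toric rank of $A$ at every finite place is at most $r(A,K)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\sigma:K_i\to\Qb$ with $n_\sigma$ maximal, so that $h_i-n_\sigma$ is the minimum in (i). Choose $\iota$ such that $\iota\sigma$ induces $\lambda$. By (\ref{HT}), the $K_{i,\lambda}$-dimension of $V_\lambda\cap V^0_\iota$ is at least $n_\sigma$, while that of $V_\lambda$ is $h_i$. This proves (i).

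For (ii), choose $\ell$ and $\iota$ inducing the given place, and let $Y$ be the cocharacter group of the toric part of the reduction. Then $Y\otimes\Q$ is a $K$-module, and $Y\otimes\Q_\ell(1)\subseteq V_\ell$ has Hodge--Tate weight $1$. By (\ref{HT}), the $K_i$-dimension of the $i$-th summand of $Y\otimes\Q$ is at most $n_\sigma$ for every $\sigma:K_i\to\Qb$.
\end{proof}

From here to the end of \S\ref{global}, we fix for each $\ell$ an embedding of $\Qb$ in $\Qb_\ell$. If $L\subset\Qb$ is finite and Galois over $\Q$, each $\tau\in\Gal(L/\Q)$ then gives a homomorphism $L\otimes\Q_\ell\to\Qb_\ell$. Put $U_\ell=(\OO_L\otimes\Z_\ell)^\times$. It is important in the next lemma that $\ell$ may ramify in $L$.

\begin{lem}\label{index}
For every $N$ there is a constant $C$ with the following property. Let $L/\Q$ be Galois of degree at most $N$, and let $\psi(u)=\prod_\tau\tau(u)^{e_\tau}$, where the integers $e_\tau$ are not all zero and $|e_\tau|\le N$. Then for every prime $\ell$ and every integer $b\ge0$, the group $\psi(U_\ell)$ has at least $\ell^b/C$ elements modulo $\ell^b$.
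\end{lem}

\begin{proof}
We may assume $b\ge1$ and $N\ge2$. Put $D(x)=\sum e_\tau\tau(x)$, and fix $\tau_0$ with $e_{\tau_0}\ne0$. Let $(x_i)$ be a $\Z$-basis of $\OO_L$, with dual basis $(x_i^*)$ for the trace form. Then $e_{\tau_0}=\sum_iD(x_i)\tau_0(x_i^*)$. The different of $L$ has valuation less than $1+\ord[L:\Q]$. Hence some $x\in\OO_L$ satisfies
$$\ord D(x)<1+\nu,\qquad\text{where }\nu=\ord(e_{\tau_0}[L:\Q]).$$
For $i\ge1$ we have $\psi(1+\ell^ix)\equiv1+\ell^iD(x)\pmod{\ell^{2i}}$. Recall also that $\ord(y^\ell-1)=\ord(y-1)+1$ when $\ord(y-1)>1/(\ell-1)$. Taking $i=\nu+2$, we find an element of $\psi(U_\ell)$ whose order modulo $\ell^b$ is at least $\ell^{b-2\nu-3}$. Since $\ell^\nu\le N^2$, this proves the lemma for $\ell\le2N$.

Now let $\ell>2N$, so that $\nu=0$. The element $\psi(1+\ell x)$ is trivial modulo $\ell$ and has order $\ell^{b-1}$ modulo $\ell^b$. So it suffices to treat $b=1$. For at least $\ell-N$ of the integers $t\in[0,\ell-1]$ we have $1+tx\in U_\ell$. Write $\psi(1+tx)=P(t)/Q(t)$, where $P$ and $Q$ are polynomials of degree at most $N^2$ with integral coefficients, $P(0)=Q(0)=1$, and $P'(0)-Q'(0)=D(x)$. For any unit $y$ of $\overline\Z_\ell$, either the constant or the linear coefficient of $P-yQ$ has valuation less than $1$. Divide $P-yQ$ by a coefficient of least valuation and reduce to $\overline\F_\ell$. The result is a non-zero polynomial, and it vanishes at each of our $t$ for which $\psi(1+tx)\equiv y\pmod\ell$. Thus $\psi$ takes at least $(\ell-N)/N^2$ values modulo $\ell$.
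\end{proof}

\section{Determinants over the center of the endomorphism algebra}\label{dets}

In this section the Hodge group of $A$ is not semisimple. Let $\Sigma$ be the set of all embeddings in $\Qb$ of the unbalanced factors of the center of $\End^0(A)$. It consists of $s(A)$ pairs $\{\sigma,\bar\sigma\}$. Let $L$ be the field generated by their images. It is a Galois CM-field of degree at most $(2d)!$. Let $w$ be the number of roots of unity in $L$, which is bounded in terms of $d$. We assume that $F$ is large for $A$ and contains $L$.

For $\sigma\in\Sigma$, let $V_\sigma$ be the $\sigma$-eigenspace in $V_\ell\otimes\Qb_\ell$, and let $\delta_{\ell,\sigma}(\gamma)$ be the determinant of $\gamma\in G_F$ on $V_\sigma$. Put
$$\theta_\sigma(u)=\prod_{\tau\in\Gal(L/\Q)}\tau(u)^{n_{\tau^{-1}\sigma}} .$$
A polarization gives a symplectic form on $V_\ell$, which $\gamma$ multiplies by $\chi_\ell(\gamma)$. The Rosati involution is complex conjugation on the center, so $V_\sigma$ and $V_{\bar\sigma}$ are isotropic and dual to each other. If $h=\dim V_\sigma$, we therefore have
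\begin{equation}\label{dual}
\delta_{\ell,\sigma}\delta_{\ell,\bar\sigma}=\chi_\ell^h,\qquad\theta_\sigma\theta_{\bar\sigma}=N_{L/\Q}^h .
\end{equation}

\begin{prop}\label{cft}
There is an open subgroup $U$ of $\prod_\ell U_\ell$, of index at most $m$, with the following property. For each $u=(u_\ell)\in U$ there is a $\gamma\in G_F$ such that
$$\chi_\ell(\gamma)=N_{L/\Q}(u_\ell)\quad\text{and}\quad\delta_{\ell,\sigma}(\gamma)^w=\theta_\sigma(u_\ell)^w$$
for all $\ell$ and all $\sigma\in\Sigma$.
\end{prop}

\begin{proof}
Let $I_F$ be the group of finite ideles of $F$. Let $\rec:I_F\to G_F^{\rm ab}$ be the reciprocity map sending uniformizers to arithmetic Frobenius elements. It is trivial on $F^\times$, since $F$ is totally imaginary. Let $U$ be the intersection of $\prod U_\ell$ with $L^\times N_{F/L}(I_F)$. By class field theory it is open and has index at most $[F:L]$.

Let $K$ be an unbalanced factor of the center. The $\delta_{\ell,\sigma}$, for $\sigma:K\to\Qb$, are the components of a character $\delta_\ell:G_F\to(K\otimes\Q_\ell)^\times$. The $\theta_\sigma$ are the components of a homomorphism $\theta:\Res_{L/\Q}\G_m\to\Res_{K/\Q}\G_m$. At places not above $\ell$, inertia acts unipotently on $V_\ell$, so $\delta_\ell$ is unramified. At places above $\ell$, the character $\delta_{\ell,\sigma}$ is semistable, hence crystalline. By (\ref{HT}), its Hodge--Tate weight at an embedding of $F$ which restricts to $\tau$ on $L$ is $n_{\tau^{-1}\sigma}$. A crystalline character with weights $(k_\kappa)$, indexed by the embeddings $\kappa$ of the local field, is given on local units by $y\mapsto\prod\kappa(y)^{-k_\kappa}$ (see \cite[Appendix B]{Co}). Consequently the homomorphism
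$$\alpha_\ell(x)=\delta_\ell(\rec x)\,\theta(N_{F/L}x_\ell),\qquad x\in I_F,$$
is trivial on unit ideles. On $F^\times$ it equals $\theta\circ N_{F/L}$. On a uniformizer at a place of good reduction not above $\ell$, its value is a determinant of Frobenius, which lies in $K^\times$ and is independent of $\ell$ (see \cite[Chapter II]{Ri}). These three kinds of elements generate $I_F$, even if finitely many places are excluded in the third kind. So $\alpha_\ell(x)$ is an element $\alpha(x)$ of $K^\times$ independent of $\ell$.

Given $u\in U$, choose $x\in I_F$ and $a\in L^\times$ with $N_{F/L}x=au^{-1}$, and let $\gamma$ lift $\rec x$. These choices do not depend on $K$. Then $\chi_\ell(\gamma)=N_{L/\Q}(u_\ell)$, and
$$\delta_\ell(\gamma)=\zeta\,\theta(u_\ell),\qquad\text{where }\zeta=\alpha(x)/\theta(a)\in K^\times .$$
As this holds for every $\ell$, the number $\zeta$ is a unit of $K$. By (\ref{dual}), $\zeta\bar\zeta=1$. Since $K$ is a CM-field, $\zeta$ is a root of unity, and $\zeta^w=1$.
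\end{proof}

The first part of the next lemma assumes no relation between the lattice $T_\ell$ and a polarization or a maximal order.

\begin{lem}\label{eigen}
Let $J$ be a subgroup of $A_{\ell^k}(F)$, let $\gamma\in G_F$, and put $a=\ord(\chi_\ell(\gamma)-1)$. Suppose one of the following holds, and define $\beta$ accordingly:
\begin{enumerate}
\item[(i)] $\#J=\ell^{k(d-s+1)}$ with $1\le s\le s(A)$, and $da<k$; here $\beta=(k-da)/s$;
\item[(ii)] $\#J=\ell^{kd}$, the group $J$ is isotropic for the Weil pairing of a polarization of degree prime to $\ell$, and $a<k$; here $\beta=k-a$.
\end{enumerate}
Then $\ord(\delta_{\ell,\sigma}(\gamma)-\chi_\ell(\gamma)^j)\ge\beta$ for some $\sigma\in\Sigma$ and some integer $j$ with $0\le j\le d$.
\end{lem}

\begin{proof}
Write $\chi=\chi_\ell(\gamma)$. Since $\dim V_\sigma\le d$, it suffices to find $\sigma\in\Sigma$ such that each eigenvalue $z$ of $\gamma$ on $V_\sigma$ satisfies
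\begin{equation}\label{near}
\ord(z-1)\ge\beta\quad\text{or}\quad\ord(z-\chi)\ge\beta .
\end{equation}

In case (ii), $J$ is its own orthogonal complement. The element $\gamma$ fixes $J$ and raises the Weil pairing to the power $\chi$, so $\gamma-\chi$ maps $A_{\ell^k}$ into $J^\perp=J$. Thus $(\gamma-1)(\gamma-\chi)$ is divisible by $\ell^k$ in $\End(T_\ell)$, and $\ord(z-1)+\ord(z-\chi)\ge k$ for every eigenvalue $z$. One of the two terms is at most $a$, which gives (\ref{near}).

In case (i), let $t_1\le\dots\le t_{2d}$ be the valuations of the eigenvalues of $\gamma-1$. Let $b_1\le\dots\le b_{2d}$ be the valuations of its elementary divisors on $T_\ell$. Infinite values are allowed. The kernel of $\gamma-1$ on $T_\ell/\ell^kT_\ell$ contains $J$, so $\sum\min(b_i,k)\ge k(d-s+1)$. The $p$-th exterior power of $\gamma-1$ is divisible by $\ell^{b_1+\dots+b_p}$, so $t_1+\dots+t_p\ge b_1+\dots+b_p$. Taking $p$ to be the number of $i$ with $t_i<k$, we obtain
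\begin{equation}\label{sum}
\sum_i\min(t_i,k)\ge\sum_i\min(b_i,k)\ge k(d-s+1).
\end{equation}
Arrange the eigenvalues of $\gamma$ in $d$ pairs with product $\chi$, matching those on $V_\sigma$ with those on $V_{\bar\sigma}$ for all $\sigma\in\Sigma$. In each pair, some member $z$ has $\ord(z-1)\le a$. So each pair contributes at most $k+a$ to the left side of (\ref{sum}). Call a pair {\em bad} if both members have $\ord(z-1)<\beta$. A bad pair contributes less than $\beta+a$. If there were $s$ bad pairs, the sum would be less than
$$(d-s)k+s\beta+da=k(d-s+1),$$
contrary to (\ref{sum}). Hence there are fewer than $s(A)$ bad pairs, and for some $\sigma\in\Sigma$ none of them comes from $V_\sigma\oplus V_{\bar\sigma}$. Both members of a pair which is not bad satisfy (\ref{near}).
\end{proof}

\section{Polynomial bounds on torsion}\label{global}

\begin{thm}\label{poly}
For every $d\ge1$ and $\epsilon>0$ there is a constant $c(d,\epsilon)$ with the following property. Let $A$ be an abelian variety of dimension $d$ over a number field $F$ of degree $m$, whose Hodge group is not semisimple. Let $J$ be a subgroup of $A_n(F)$. Suppose that either
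\begin{enumerate}
\item[(a)] $\#J=n^d$, or
\item[(b)] $\#J=n^{d-s(A)+1}$, and no prime divisor of $n$ ramifies in an unbalanced factor of the center of $\End^0(A)$.
\end{enumerate}
Then
$$n\le c(d,\epsilon)\,m^{d+\epsilon}.$$
If in addition $n$ is squarefree, or if
\begin{enumerate}
\item[(c)] $\#J=n^d$ and $J$ is isotropic for the Weil pairing of a polarization of degree prime to $n$,
\end{enumerate}
then $n\le c(d,\epsilon)\,m^{1+\epsilon}$.
\end{thm}

\begin{proof}
After an extension of $F$ of degree bounded in terms of $d$, the assumptions of \S\ref{dets} hold. The constants $c_1,c_2$ below depend only on $d$.

Let $\ell^k$ be the exact power of a prime $\ell$ dividing $n$. Put $k_\ell=k$ in case (c), and $k_\ell=\lceil k/d\rceil$ otherwise. Let $n'=\prod_{\ell\mid n}\ell^{k_\ell}$. Then $n\le(n')^d$, and $n=n'$ if $n$ is squarefree or (c) holds. So it is enough to bound $n'$ by a constant times $m^{1+\epsilon}$, for every $\epsilon>0$.

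For $\sigma\in\Sigma$ and $0\le j\le d$, put $\psi_{\sigma,j}=\theta_\sigma^wN_{L/\Q}^{-jw}$. For $0\le a\le k_\ell$, let $W_\ell(\sigma,j,a)$ be the subgroup of $U_\ell$ defined by
$$N_{L/\Q}(u)\equiv1\pmod{\ell^a},\qquad\psi_{\sigma,j}(u)\equiv1\pmod{\ell^{k_\ell-a}} .$$
We claim that its index is at least $\ell^{k_\ell}/c_1$. The elements $u/\bar u$, for $u\in U_\ell$, have norm $1$, and
$$\psi_{\sigma,j}(u/\bar u)=\prod_\tau\tau(u)^{w(n_{\tau^{-1}\sigma}-n_{\tau^{-1}\bar\sigma})} .$$
The exponents are bounded in terms of $d$. They are not all zero, because $\tau^{-1}\sigma$ runs through all embeddings of an unbalanced field. The index of $W_\ell(\sigma,j,a)$ is at least the number of values of the norm modulo $\ell^a$, multiplied by the number of values of $\psi_{\sigma,j}(u/\bar u)$ modulo $\ell^{k_\ell-a}$. Two applications of Lemma \ref{index} prove the claim.

Let $U$ be as in Proposition \ref{cft}. We show that for every $u\in U$ and every $\ell\mid n$, the component $u_\ell$ lies in one of the groups $W_\ell(\sigma,j,a)$. Choose $\gamma$ as in that proposition, and let $a=\ord(\chi_\ell(\gamma)-1)$. If $a\ge k_\ell$, then $u_\ell\in W_\ell(\sigma,0,k_\ell)$ for any $\sigma$. Suppose $a<k_\ell$. In case (c), apply Lemma \ref{eigen}(ii). Otherwise $da<k$, and we apply Lemma \ref{eigen}(i), with $s=1$ in case (a) and $s=s(A)$ in case (b). We obtain $\sigma$ and $j$ such that
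$$\ord(\delta_{\ell,\sigma}(\gamma)-\chi_\ell(\gamma)^j)\ge\lceil\beta\rceil .$$
Indeed, $\beta$ is an integer in cases (a) and (c), while in case (b) the difference lies in an unramified extension of $\Q_\ell$. We have $a+\beta=k$ in case (c), and $a+\beta\ge k/d$ in the other cases, since $s\le d$. So $\lceil\beta\rceil\ge k_\ell-a$. Raising to the power $w$ shows that $u_\ell\in W_\ell(\sigma,j,a)$.

Now compare Haar measures in $\prod U_\ell$. Since $U$ has index at most $m$,
$$\frac1m\le\prod_{\ell\mid n}\frac{c_2(k_\ell+1)}{\ell^{k_\ell}} .$$
For fixed $\eta>0$, the inequality $c_2(i+1)\le\ell^{\eta i}$ holds for all but finitely many pairs $(\ell,i)$ with $i\ge1$. Hence $(n')^{1-\eta}\le c'(d,\eta)\,m$, as required.
\end{proof}

\begin{rem}\label{sharp}
Let $E$ be the elliptic curve $y^2=x^3-x$, and let $\ell\equiv1\pmod4$ be prime. The kernel of a prime of $\Z[i]$ above $\ell$ is generated by a point $P$ of order $\ell$, defined over a field of degree at most $2(\ell-1)$. The Hodge group of $E^d$ is a torus of dimension one, and $\langle P\rangle^d$ is isotropic for the product polarization. So the exponent $1+\epsilon$ in Theorem \ref{poly} cannot be replaced by a number less than $1$. The same example shows that the bounds for $\ell$ in Theorems \ref{rank} and \ref{reflex} below have the right order of growth in $m$.
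\end{rem}

\section{Bounds on torsion from the places above $\ell$}\label{local}

In this section the embedding $\iota:\Qb\to\Qb_\ell$ is allowed to vary. If $K$ is the center of $\End^0(A)$, then $r(A,K)\le d-s(A)$. The next theorem therefore reaches subgroups whose rank is at most, and often less than, that in Theorem \ref{poly}. It bounds each prime power separately.

\begin{thm}\label{rank}
Let $A$ be an abelian variety of dimension $d$ over a number field $F$ of degree $m$. Let $K$ be a product of number fields embedded in $\End^0(A)$ with $1\mapsto1$, and put $r=r(A,K)$. If $A(F)$ contains $(\Z/\ell^k\Z)^{r+1}$, with $\ell$ prime and $k\ge1$, then
$$\ell\le c_0m+1\qquad\text{and}\qquad\ell^k\le(2c_0m)^{2d}.$$
\end{thm}

\begin{proof}
We assume that $F$ is large for $A$, and prove the inequalities with $1$ in place of $c_0$. Let $j\ge0$ be the largest integer with $\varphi(\ell^j)\le m$. Then $\ell^j\le2m$, and $j\ge1$ only if $\ell\le m+1$. So it suffices to show that $k\le2dj$.

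Let $V_1,\dots,V_t$ be the summands $V_\lambda$ of $V_\ell$, and let $W_i=V_1\oplus\dots\oplus V_i$. Let $\Lambda_i$ be the projection of $T_\ell\cap W_i$ to $V_i$. The lattice $\bigoplus\Lambda_i$ is $G_F$-stable, so it is the Tate module of an abelian variety $A'$ isogenous to $A$ over $F$. The $W_i$ induce a filtration of the given subgroup $J\subset V_\ell/T_\ell$. Its $i$-th graded piece $J_i$ is a subgroup of $V_i/\Lambda_i$ which is fixed by $G_F$ and killed by $\ell^k$.

For each $i$, choose $\iota$ as in Lemma \ref{etale}(i), and put $V_i^0=V_i\cap V^0_\iota$. The intersection of $J_i$ with the image of $V_i^0$ consists of rational points of the formal group of $A'$ at the place given by $\iota$. By Lemma \ref{formal} it is killed by $\ell^j$. The quotient of $J_i$ by this intersection embeds in the quotient of $V_i/V_i^0$ by a lattice. Hence
$$\log_\ell\#J_i\le j\dim V_i+k\dim(V_i/V_i^0).$$
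Summing over $i$ and using Lemma \ref{etale}(i), we get $k(r+1)\le2dj+kr$.
\end{proof}

When $r(A,K)=0$, the torsion primes also satisfy a congruence, which shows that there are few of them.

\begin{thm}\label{definite}
Let $K$ be a number field and let $d\ge1$. There is a constant $c=c(d,K)$ with the following property. Let $A$ be an abelian variety of dimension $d$ over a number field $F$ of degree $m$. Suppose that $K$ embeds in $\End^0(A)$ with $1\mapsto1$, and that $n_\sigma=0$ for some $\sigma:K\to\Qb$. Then $\#A(F)_{\rm tors}$ has at most $c\sqrt m$ prime divisors, each of them is at most $c_0m+1$, and
$$\#A(F)_{\rm tors}\le\exp(c\sqrt m\,\log2m).$$
\end{thm}

\begin{proof}
Since $r(A,K)=0$, Theorem \ref{rank} bounds the prime divisors. It also shows that each primary component has order at most $(2c_0m)^{4d^2}$. It remains to count the primes.

Let $L\subset\Qb$ be the Galois closure of $K$. We may assume that $F$ is large for $A$ and contains $L$. By Lemma \ref{etale}(ii), $A$ has good reduction everywhere. Put $m'=[F:L]$ and $h=2d/[K:\Q]$. Replacing $\sigma$ by $\bar\sigma$, we may assume $n_\sigma=h$. Let $\ell$ be a prime divisor of $\#A(F)_{\rm tors}$ which is unramified in $K$, and hence in $L$. We shall prove that
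\begin{equation}\label{cong}
\ell\mid m'+b\quad\text{for some integer $b$ with }0\le b\le m'/(\ell-1).
\end{equation}

Choose an abelian variety $A'$, isogenous to $A$ over $F$, on which $\OO_K$ acts. The $G_F$-modules $A_\ell$ and $A'_\ell$ have the same composition factors, and one of them is trivial. A simple $\OO_K[G_F]$-module is isotypic under $G_F$. So some composition factor of the $\OO_K[G_F]$-module $A'_\ell$ is isomorphic to $\OO_K/\lambda=\F_q$ with trivial Galois action, where $\lambda$ is a prime above $\ell$. Divide $A'$ by the preceding term of a composition series. We obtain an abelian variety $B$ over $F$ with an action of $\OO_K$, and a non-zero point $Q\in B(F)$ killed by $\lambda$.

Choose a prime $\mathfrak l$ of $L$ with $\sigma^{-1}(\mathfrak l)=\lambda$. Let $v$ be a normalized valuation of $F$ above $\mathfrak l$, let $R$ be the completed valuation ring, and let $e_v=v(\ell)$. Let $\mathcal B$ be the abelian scheme over $R$ extending $B$, and let $\mathcal G$ be the closure of $\F_qQ$ in $\mathcal B$. By Raynaud's classification \cite[\S\S1.2--1.5]{Ra}, $\mathcal G$ is defined by equations
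$$X_i^\ell=a_iX_{i+1}\quad(i\in\Z/f\Z),\qquad q=\ell^f,\quad0\le v(a_i)\le e_v .$$
Here $\F_q^\times$ acts on the $X_i$ through the Teichm\"uller lifts of the $f$ embeddings of $\F_q$ in the residue field. The module of invariant differentials of $\mathcal G$ is $\bigoplus(R/a_i)\,dX_{i+1}$. The ring $\OO_K\otimes R$ is a product of copies of $R$ indexed by the embeddings of $K$, and the $\sigma$-part of this module is one summand, say $R/a_0$.

We claim that $v(a_0)=e_v$. After a finite extension of $R$, to which we extend $v$, complete $\F_qQ$ to a flag of rational $\F_q$-subspaces of $B[\lambda]$. This factors $\mathcal B\to\mathcal B/\mathcal B[\lambda]$ into $h$ isogenies which commute with $\OO_K$. Their kernels have equations of the above kind. So each induces, on the $\sigma$-parts of the invariant differentials, a map whose determinant has valuation at most $e_v$. For the first isogeny this valuation is $v(a_0)$. The $\sigma$-parts are free of rank $n_\sigma=h$. On them, the composite isogeny induces $\ell$ times an isomorphism, since $\sigma(\lambda)R=\ell R$. So the $h$ valuations add up to $he_v$, and each equals $e_v$. This proves the claim.

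The point $Q$ is non-zero and rational, so the numbers $y_i=v(X_i(Q))$ are non-negative integers. They satisfy $\ell y_i=v(a_i)+y_{i+1}$. Considering the largest of them shows that $y_i\le e_v/(\ell-1)$ for all $i$. Thus $b_v=y_1$ satisfies
$$\ell\mid e_v+b_v,\qquad0\le b_v\le e_v/(\ell-1).$$
Multiply by the residue degree of $v$ over $\mathfrak l$, and sum over all $v$ above $\mathfrak l$. Since $e_v$ is also the ramification index of $v$ over $\mathfrak l$, this gives (\ref{cong}).

If $\ell>\sqrt{m'}+1$, then by (\ref{cong}) it divides one of the integers $m'+b$ with $0\le b\le\sqrt{m'}$. Each of these integers has at most one prime divisor greater than $\sqrt{m'}+1$. So at most $2\sqrt{m'}+2$ torsion primes are unramified in $K$.
\end{proof}

\begin{ex}
Let $p$ be an odd prime, and let $f\in F[x]$ be separable of degree $t$, where $2\le t<p$. The field $\Q(\zeta_p)$ acts on the Jacobian $A$ of $y^p=f(x)$. The regular differentials have as a basis the $x^i\,dx/y^j$ with $1\le j<p$ and $0\le i<\lfloor tj/p\rfloor$. None has $j=1$, so Theorem \ref{definite} applies, with a constant depending only on $p$. These curves depend on $t-2$ moduli.
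\end{ex}

Let $\mu$ be the cocharacter of $\MT(A)_\C$ which has weight $1$ on the summand $\Lie(A_\C)$ of $H_1(A(\C),\C)$, and weight $0$ on its complex conjugate. The conjugacy class of $\mu$ is defined over a number field, the {\em reflex field} of $A$. If the reflex field is $\Q$, then $n_\sigma$ is independent of $\sigma$ on each factor of the center of $\End^0(A)$, so the Hodge group is semisimple. The converse fails. For example, Mumford's fourfolds \cite{Mu} have semisimple Hodge group and no non-trivial endomorphisms, but their reflex field is cubic.

\begin{thm}\label{reflex}
Let $A$ be an abelian variety of dimension $d$ over a number field $F$ of degree $m$, whose reflex field is not $\Q$. If $\ell$ is prime and $A(F)$ contains $(\Z/\ell\Z)^d$, then $\ell\le c_0m+1$.
\end{thm}

\begin{proof}
We assume that $F$ is large for $A$ and that $\ell>m+1$, and show that the reflex field is $\Q$. Let $G=\MT(A)$, and let $\Gamma\subset G(\Q_\ell)$ be the image of $G_F$. Let $\bar\chi$ be the reduction of $\chi_\ell$ modulo $\ell$. It is non-trivial on every inertia group above $\ell$, because $\ell-1>m$.

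Let $\iota:\Qb\to\Qb_\ell$ be any embedding. By Lemma \ref{formal}, $A_\ell(F)$ meets the formal group trivially, so $\dim V^0_\iota\le d$. The formal group has dimension $d$, so it has height $d$ and is of multiplicative type. Inertia therefore acts on $V^0_\iota$ by $\chi_\ell$. It follows that $V^0_\iota$ is a maximal isotropic subspace, and that inertia acts trivially on $V_\ell/V^0_\iota\cong\Hom(V^0_\iota,\Q_\ell(1))$.

We claim that the subspaces $V^0_\iota$, for all $\iota$, lie in one orbit of $\Gamma$. The trivial character occurs at least $d$ times among the composition factors of $A_\ell$. Since $V_\ell\cong\Hom(V_\ell,\Q_\ell(1))$, so does $\bar\chi$. These are then all the composition factors, and the kernel of $\bar\chi$ on $\Gamma$ is a pro-$\ell$ group. By the Schur--Zassenhaus theorem this kernel has a complement $\Delta$, and every element of $\Gamma$ of finite order prime to $\ell$ is conjugate to an element of $\Delta$. We have $V_\ell=V_\ell^\Delta\oplus V'$, where $\Delta$ acts on $V'$ through the faithful character $\chi_\ell$. In the image of the inertia group attached to $\iota$, choose an element $\gamma\ne1$ of finite order prime to $\ell$. Then $(\gamma-1)V_\ell=V^0_\iota$. Conjugating $\gamma$ into $\Delta$ carries this subspace to $V'$, which proves the claim.

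Let $\mu_\iota$ be the cocharacter defined by the Hodge--Tate decomposition of $V_\ell\otimes\C_\ell$ at $\iota$. By the theorem of Blasius and Wintenberger \cite{Bl}, the $\ell$-adic comparison isomorphism matches the \'etale and de Rham components of all Hodge classes on powers of $A$. Hence $\mu_\iota$ is a cocharacter of $G_{\C_\ell}$, and its conjugacy class is the image under $\iota$ of that of $\mu$. By (\ref{HT}), its weight $1$ space is $V^0_\iota\otimes\C_\ell$.

Two cocharacters of $G_{\C_\ell}$ with weights $0$ and $1$ and the same weight $1$ space are conjugate. Indeed, they can be conjugated, within the stabilizer of that space, into one maximal torus, where they coincide. By the claim, all the $\mu_\iota$ are therefore conjugate. So the conjugacy class of $\mu$ is fixed by $\Gal(\Qb/\Q)$.
\end{proof}

\end{document}
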